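\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Psaut}{\mathrm{Psaut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Pseudoautomorphisms of very general point blow-ups]{Pseudoautomorphisms of very general point blow-ups: del Pezzo manifolds, products of projective spaces and non-unirational varieties}
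\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a del Pezzo manifold of degree $d$ and dimension at least $3$, blown up at $r\ge d$ very general points, has no nontrivial pseudoautomorphism, and that this bound is optimal. We prove the same triviality, with explicit bounds on $r$, for the products $(\P^m)^a$ in any characteristic and for every smooth projective variety of dimension at least $2$ that is not unirational.
\end{abstract}

\maketitle

\section{Introduction}

Blowing up many very general points should destroy all the symmetries of a projective variety. Nine points suffice for the plane \cite{Cob16,Hir88,Koi88}. In higher dimension one must also consider pseudoautomorphisms, the birational self-maps that are isomorphisms in codimension one. Gachet \cite{Gac25} proved that $\P^3$ blown up at $8$ very general points has none besides the identity, and left the case of $r\ge 9$ points open. Sarkar \cite{Sar26} treated biregular automorphisms, for $r\gg0$, on any variety of dimension at least $2$ other than a rational surface. We extend Gachet's theorem as follows.

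\begin{theorem}\label{thm-main}
Let $X$ be a smooth projective variety of dimension $n\ge2$ over an uncountable algebraically closed field $k$, and let $Y$ be its blow-up at $r$ very general points. The group $\Psaut(Y)$ is trivial in each of the following cases.
\begin{enumerate}
\item $\operatorname{char}k=0$, $n\ge3$, $X$ is a del Pezzo manifold of degree $d$, and $r\ge d$.
\item $X=(\P^m)^a$ and $r\ge m+1+\dfrac{(a+1)(m+1)}{am-1}$.
\item $\operatorname{char}k=0$, $X$ is not unirational, and $r>\dim\Aut(X)+(2n+1)\rho(X)$.
\end{enumerate}
The bound in \textup{(1)} is optimal for every $X$: if $r=d-1$, then $\Psaut(Y)$ is nontrivial.
\end{theorem}

Here $\rho(X)$ is the Picard number, and $X$ is a \emph{del Pezzo manifold of degree $d$} if $-K_X=(n-1)H$ with $H$ ample and $H^n=d$. Case (1) covers all Fano threefolds of even index and, in every dimension $n\geq 3$, all smooth cubic hypersurfaces and smooth intersections of two quadrics. No generality is assumed on $X$. The theorem of \cite{Gac25} is the case $X=\P^3$, $r=d=8$.

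For $X=\P^n$, the bound in (2) is $r\ge9,8,9$ when $n=2,3,4$, and $r\ge n+4$ when $n\ge5$. With one point fewer there are classical involutions \cite{DO88,Dol04,CCF19}, so these values are optimal too. Case (3) applies in particular whenever $X$ is not rationally connected.

The argument of \cite{Gac25} factors a pseudoautomorphism into flops, which uses the nefness of $-K_Y$, and then restricts it to the base curve of $|-\frac12K_Y|$. Neither tool is available in (1) once $r>d$. We instead specialize the points to a curve of genus one and show that the pseudoautomorphism still leaves a trace on that curve; see Sections \ref{sec-form} and \ref{sec-curve}. Case (2) rests on an analogue of Noether's inequality, obtained from subsheaves of the tangent bundle; see Section \ref{sec-products}. In both cases the final comparison on a curve of arithmetic genus one follows the strategy of \cite{Hir88,Gac25}. Case (3) builds on a dimension count from \cite{Sar26}; see Section \ref{sec-count}.

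One would like the conclusion to hold for \emph{every} $X$ and all $r\gg0$. We do not prove this. By (3), the remaining varieties in characteristic zero are unirational. They include the quadric threefold, and also the case of an arbitrary rational surface, which is left open in \cite{Sar26}. For arbitrary $X$ we obtain only Proposition \ref{prop-count}.

We record one consequence, which was proved in \cite{Gac25} for $(a,m)=(1,3)$.

\begin{corollary}\label{cor-coble}
In case \textup{(2)}, the Coble representation of the Weyl group of $T_{a+1,\,m+1,\,r-m-1}$ on the moduli space of $r$ points in $(\P^m)^a$ is injective.
\end{corollary}

The inequality in (2) says exactly that this Weyl group is infinite.

\section{Notation and preliminaries}\label{sec-prelim}

We fix a countable algebraically closed subfield $k_0\subset k$ over which $X$, and the finitely many objects attached to $X$ below, are defined. A point is \emph{generic} if it lies on no proper closed subset defined over $k_0$. It suffices to prove Theorem \ref{thm-main} for generic $p=(p_1,\dots,p_r)\in X^r$. We write $\varepsilon:Y=Y_p\to X$ for the blow-up and $E_1,\dots,E_r$ for its exceptional divisors, and we view $\Pic(X)$ inside $\Pic(Y)$.

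A pseudo-isomorphism of smooth projective varieties identifies their prime divisors, Picard groups, canonical classes and spaces of sections. It is an isomorphism if it takes an ample class to an ample class. We write $\cR(Z,L)=\bigoplus_{e\ge0}H^0(Z,eL)$.

\subsection{Del Pezzo manifolds}\label{ssec-dp}
Let $X$ be a del Pezzo manifold of dimension $n\ge3$ in characteristic zero. We use the following facts from \cite{Fuj90} and \cite[Section 2.1]{KP22}. The system $|H|$ has at most one base point, and $H^i(X,eH)=0$ for $0<i<n$ and all $e$. General sections $s_1,\dots,s_{n-1}$ of $H$, which we fix over $k_0$, successively cut out smooth subvarieties. The first $n-2$ cut out a del Pezzo surface $S_0$ with $-K_{S_0}=H|_{S_0}$, and all of them cut out a curve $C$ of genus one. They form a regular sequence in $\cR(X,H)$, with quotients $\cR(S_0,H)$ and $\cR(C,H)$. Hence
\begin{equation}\label{eq-hilbert}
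h^0(X,eH)=\sum_{j\ge0}\dim\Sym^j(k^{n-2})\cdot h^0(S_0,(e-j)H).
\end{equation}
By the Lefschetz theorem, $\Pic(X)$ embeds in $\Pic(S_0)$. We put $A=H-\sum E_i$, so that $-K_Y=(n-1)A$.

Let $g\in\Psaut(Y)$. The blow-up of $X^r$ along $C^r$ defines a discrete valuation of $k_0(p)$. Extend it to a finitely generated field of definition of $g$, complete, and enlarge the residue field. We may then regard $p$ and $g$ as defined over $\K=\kappa((t))$, with $\kappa$ algebraically closed. The $p_i$ become points of $X$ over $R=\kappa[[t]]$, and their reductions form a generic point $(\bar p_1,\dots,\bar p_r)$ of $C^r$.

Let $\cY$ be the blow-up of $X_R$ along these $r$ disjoint sections, with fibres $Y_\K$ and $Y_0$. The three Picard groups are identified. Let $S\subset Y_0$ be the strict transform of $S_0$, and keep the name $C$ for the strict transform of $C$. On $Y_0$ the $s_j$ become sections of $A$. The first $n-2$ cut out $S$ and all of them cut out $C$, so $-K_S=A|_S=C$. We consider the form and the degree
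$$(D,D')=D\cdot D'\cdot A^{n-2}=D|_S\cdot D'|_S,\qquad \deg D=(D,A)=D\cdot C .$$
This is the form used in \cite{KP22}; for $\P^3$ it is the Dolgachev--Mukai form. We have $\deg H=d$, $\deg E_i=1$ and $\deg K_Y=(n-1)(r-d)$. Choose an origin in $C(k_0)$.

\begin{lemma}\label{lem-indep}
If $\theta_1,\dots,\theta_r\in\mathrm{End}(C)$ satisfy $\sum\theta_i(\bar p_i)\in C(k_0)$, then all $\theta_i$ vanish. In particular, a class on $S$ whose restriction to $C$ is trivial comes from $S_0$.
\end{lemma}

\begin{proof}
Endomorphisms of $C$ are defined over $k_0$. If some $\theta_i\ne0$, the relation is a proper closed condition on $C^r$ defined over $k_0$. For the second assertion, take for $\theta_i$ the coefficient of $E_i$.
\end{proof}

\subsection{Products of projective spaces}\label{ssec-prod}
Let $X=(\P^m)^a$, with hyperplane classes $H_1,\dots,H_a$, and write $r=m+1+b$. Then $-K_Y=(m+1)\sum H_l-(am-1)\sum E_i$, and the hypothesis of case (2) reads
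\begin{equation}\label{eq-star}
b(am-1)\ge(a+1)(m+1).
\end{equation}
Let $U$ be the variety of $r$-tuples whose points are in linear general position in each factor, modulo $\mathrm{PGL}_{m+1}^a$.

We recall some pseudo-isomorphisms from \cite{Muk04,CT06}. Put $p_1,\dots,p_{m+1}$ at the coordinate points of every factor. Represent a point of the open torus of $X$ by a matrix $(x_{li})_{0\le l\le a,\ 1\le i\le m+1}$ with nonzero entries, up to rescaling of rows and columns. Its $l$-th component is $[x_{l1}/x_{01}:\dots:x_{l,m+1}/x_{0,m+1}]$. The blow-up of $X$ at $p_1,\dots,p_{m+1}$ is toric. Its invariant prime divisors are the divisors $D_{li}=\{x_{li}=0\}$, of classes
$$D_{0i}=E_i,\qquad D_{li}=H_l-\sum_{j\le m+1,\ j\ne i}E_j\quad(l\ge1).$$
The other $b$ points lie in the torus.

Exchanging rows $0$ and $1$ permutes the $D_{li}$, and so gives a pseudo-isomorphism $Y_p\dashrightarrow Y_{p'}$, the \emph{standard Cremona transformation}. With $\alpha=H_1-E_1-\dots-E_{m+1}$, it acts on $D=\sum d_lH_l-\sum\mu_iE_i$ by the involution
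\begin{equation}\label{eq-cremona}
D\longmapsto D+\Big(m\sum_l d_l-d_1-\sum_{i\le m+1}\mu_i\Big)\alpha .
\end{equation}
Likewise, transposing the matrix gives a pseudo-isomorphism to a blow-up of $(\P^a)^m$ at $a+1+b$ points. These maps are birational on moduli and defined over the prime field, so they preserve genericity. As \eqref{eq-star} is symmetric in $a$ and $m$, \emph{we assume from now on that $m\ge a$}. Then $m\ge2$ and $b\ge2$, and $b\ge3$ if $a=1$.

A \emph{move} is a permutation of the points, a permutation of the factors, the standard Cremona transformation or, when $m=a$, the transposition. In this setting we define $\deg$ on $\Pic(Y)$ by $\deg H_l=m+1$ and $\deg E_i=1$. All the $D_{li}$ have degree $1$, so moves preserve $\deg$. Moreover $\deg K_Y=b(am-1)-(a+1)(m+1)\ge0$.

\section{Invariance of the quadratic form}\label{sec-form}

In this section and the next we work in the setting of Section \ref{ssec-dp}. Our first goal is the following statement.

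\begin{proposition}\label{prop-form}
The map $g^*$ preserves the form $(\cdot,\cdot)$, and hence the degree.
\end{proposition}

We need a substitute for the nefness of $-K_Y$.

\begin{lemma}\label{lem-rational}
Every rational curve $\Gamma$ on $Y_{\overline\K}$ satisfies $A\cdot\Gamma\ge0$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ specializes to an effective cycle on $Y_0$ whose components are rational \cite[II.2]{Kol96}. None of them is $C$, and the base locus of $|A|$ on $Y_0$ is contained in $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-form}]
We work over $\overline\K$. Since $g^*K_Y=K_Y$, we have $g^*A=A$. Let $\pi:W\to Y$ be a composition of blow-ups along smooth connected centres such that $\pi'=g\circ\pi$ is a morphism. The morphisms $\pi$ and $\pi'$ have the same exceptional divisors.

Let $G_j$ be the total transform of the $j$-th exceptional divisor. Let $\ell_j$ be the curve class that is zero on $\pi^*\Pic(Y)$ and satisfies $G_i\cdot\ell_j=-\delta_{ij}$. The strict transform of a general line in a fibre of the $j$-th blow-up has class $\ell_j-\sum_{i>j}c_i\ell_i$ with $c_i\ge0$. By descending induction, each $\ell_j$ is a nonnegative combination of rational curves.

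Write $\pi'^*A=\pi^*A-\sum a_jG_j$. Lemma \ref{lem-rational} gives $a_j=\pi'^*A\cdot\ell_j\ge0$, so $\pi^*A-\pi'^*A$ is effective. The same argument for $g^{-1}$ shows that the opposite class is effective on a higher model. Therefore $\pi^*A=\pi'^*A$.

For any $D$, the class $\pi'^*D-\pi^*g^*D$ is exceptional for both morphisms. An exceptional class has zero intersection with $n-1$ classes pulled back by the same morphism. Hence
\begin{align*}
(D,D')&=\pi'^*D\cdot\pi'^*D'\cdot(\pi'^*A)^{n-2}=\pi^*g^*D\cdot\pi'^*D'\cdot(\pi'^*A)^{n-2}\\
&=\pi^*g^*D\cdot\pi^*g^*D'\cdot(\pi^*A)^{n-2}=(g^*D,g^*D').\qedhere
\end{align*}
\end{proof}

\section{Restriction to the curve \texorpdfstring{$C$}{C}}\label{sec-curve}

Assume $r\ge d$. We do not know in advance that $g$ specializes to a birational self-map of $Y_0$. The next proposition replaces that statement.

\begin{proposition}\label{prop-curve}
For every subset $J\subset\{1,\dots,r\}$ with $d$ elements, there is an automorphism $\varphi_J$ of the curve $C_\kappa$ such that
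$$(g^*D)|_C\cong\varphi_J^*(D|_C)\qquad\text{for all }D\in\Pic(X)\oplus\bigoplus_{j\in J}\Z E_j .$$
\end{proposition}

Put $H'=g^*H$ and $F_i=g^*E_i$, so that $H'=A+\sum F_i$. Let $f_i$ generate the rank one $R$-module $H^0(\cY,F_i)$. It is nonzero on $Y_0$, so its divisor is the closure of $F_i$. Put $f=\prod f_i$ and $v_j=s_jf\in H^0(Y_0,H')$.

Since $S$ is cut out by $n-2$ sections of $A$, a section of $D$ on $Y_0$ that vanishes to order exactly $j$ along $S$ has a nonzero \emph{leading term} in
\begin{equation}\label{eq-leading}
H^0(S,D-jA)\otimes\Sym^j(\kappa^{n-2}).
\end{equation}

\begin{lemma}\label{lem-surface}
The class $H'|_S$ is nef, and the sections $f_i|_S$ define pairwise disjoint $(-1)$-curves.
\end{lemma}

\begin{proof}
Let $\Gamma\ne C$ be an irreducible curve on $S$ with $\Gamma^2<0$. By adjunction, it is a $(-1)$-curve or a $(-2)$-curve disjoint from $C$. In the second case its class comes from $S_0$ by Lemma \ref{lem-indep}, which is impossible because $-K_{S_0}$ is ample. So $\Gamma$ is a $(-1)$-curve, and its normal bundle $N$ in $Y_0$ is an extension
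$$0\to\cO(-1)\to N\to\cO(1)^{\oplus(n-2)}\to0 .$$
Thus $H^1(N)=0$, and $H^0(N)$ generates a subsheaf of rank at least $n-2$. The Hilbert scheme of $\cY/R$ is therefore smooth over $R$ at $\Gamma$, and the differential of the evaluation map of the universal curve has rank at least $n-1$ along the fibres, at a general point of $\Gamma$. So the deformations of $\Gamma$ in $Y_{\overline\K}$ sweep out a subvariety of codimension at most one. As $|H'|$ has no fixed component on $Y_\K$, we get $H'\cdot\Gamma\ge0$.

By Proposition \ref{prop-form} we also have $H'\cdot C=d>0$. The class $H'$ is effective on $Y_0$. By \eqref{eq-leading}, $H'|_S-jC$ is effective for some $j\ge0$, and so is $H'|_S$. An effective class that is nonnegative on all negative curves is nef.

If $f_i$ vanishes to order $j$ along $S$, then $0\le(F_i-jA,H')=-jd$. Hence $j=0$. The divisor of $f_i|_S$ is orthogonal to $H'|_S$, which is nef of square $d$. By the Hodge index theorem, the curves orthogonal to $H'|_S$ are pairwise disjoint $(-1)$-curves. We conclude from $(F_i,F_j)=-\delta_{ij}$.
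\end{proof}

Let $q_i$ be the point where the $i$-th of these curves meets $C$.

\begin{lemma}\label{lem-ring}
Let $\fA=\cR(\cY,H')$. Then $\fA/t\fA=\cR(Y_0,H')$. The restriction $\cR(Y_0,H')\to\cR(C,H')$ is surjective, and its kernel is generated by $v_1,\dots,v_{n-1}$.
\end{lemma}

\begin{proof}
Contract the curves of Lemma \ref{lem-surface} to obtain a surface $S'$. Then $H'|_S$ is the pull-back of $-K_{S'}$, which is nef of square $d$. By Riemann--Roch and Kawamata--Viehweg vanishing, $h^0(S,eH')=h^0(S_0,eH)$ for all $e$. Since $eH'-jA=(e-j)H'+j\sum F_i$, we have
\begin{equation}\label{eq-shift}
H^0(S,eH'-jA)=f^j\cdot H^0(S,(e-j)H')\qquad(j\ge0).
\end{equation}
Also $H^1(S,eH'-A)=H^1(S',-(e-1)K_{S'})=0$ for $e\ge0$. So $\cR(S,H')\to\cR(C,H')$ is surjective, with kernel generated by $v_{n-1}$.

Filter $H^0(Y_0,eH')$ by the order of vanishing along $S$. By \eqref{eq-leading}, \eqref{eq-shift} and \eqref{eq-hilbert},
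$$h^0(Y_0,eH')\le\sum_{j\ge0}\dim\Sym^j(\kappa^{n-2})\cdot h^0(S_0,(e-j)H)=h^0(X,eH).$$
The right side is the rank of $\fA_e$, and $\fA_e/t\fA_e$ embeds in $H^0(Y_0,eH')$. So equality holds. This proves the first assertion and shows that every element of \eqref{eq-leading}, for $D=eH'$, is a leading term.

For $j=0$, this says that $\cR(Y_0,H')\to\cR(S,H')$ is surjective. By \eqref{eq-shift}, the $j$-th graded piece is then spanned by products of $H^0(Y_0,(e-j)H')$ with monomials of degree $j$ in $v_1,\dots,v_{n-2}$. So these $n-2$ sections generate the kernel of the restriction to $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-curve}]
We construct two smooth models of one curve over $\K$ and compare them.

\emph{The first model.} The degree zero line bundle $(H-\sum_JE_j)|_C$ is nontrivial by Lemma \ref{lem-indep}. Hence the points $\bar p_j$, $j\in J$, impose independent conditions on $|H|$, and the sections vanishing at them are spanned by $s_1,\dots,s_{n-1}$. The sections of $H$ on $X_R$ that vanish along the $p_j$, $j\in J$, therefore form a free module of rank $n-1$ lifting this span. They cut out a smooth curve $\cC$ over $R$ with special fibre $C$. Call its generic fibre $C_J\subset X_\K$.

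\emph{The second model.} By Lemma \ref{lem-ring} and Nakayama's lemma, $\fA$ is finitely generated. The scheme $\cX'=\operatorname{Proj}\fA$ is flat and projective over $R$, and $g^*$ identifies its generic fibre with $X_\K$. Its special fibre contains $\operatorname{Proj}\cR(C,H')=C$. For each $e\ge2$, the elements of $\fA_e$ have no common zero on $C$. So $\cO_{\cX'}(1)$ is invertible near $C$, and on a neighbourhood $\cU$ of $C$ in $\cY$ we get a morphism
$$\psi:\cU\to\cX',\qquad \psi|_C=\id_C,\qquad \psi|_{\cU_\K}=\varepsilon\circ g .$$
By Lemma \ref{lem-ring}, the smooth curve $C$ is locally cut out by $n$ equations in $\cX'$, which has dimension $n+1$. Hence $\cX'$ is regular along $C$.

The elements of $\fA_1$ that vanish at the points $p_j\in X(\K)$, $j\in J$, form a saturated submodule of rank $n-1$. They are divisible by $\prod_Jf_j$. The class $D=H'-\sum_JF_j$ is nonzero and satisfies $\deg D=(D,D)=0$. By the Hodge index theorem on $S_0$, it does not lie in $\Pic(X)$. So $D|_C$ is nontrivial by Lemma \ref{lem-indep}, and it has no section. Our submodule thus restricts to zero on $C$, and its reduction is the span of $v_1,\dots,v_{n-1}$. It cuts out a subscheme $\cC'\subset\cX'$ with generic fibre $C_J$ and special fibre $C$. Its $n-1$ equations and $t$ are part of a regular system of parameters at each closed point, so $\cC'$ is smooth over $R$.

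\emph{Comparison.} A curve of genus one has at most one smooth proper model \cite[Section 9.3]{Liu02}. So the identity of $C_J$ extends to an isomorphism $\cC'\to\cC$. Let $\varphi_J$ be its special fibre.

For $j\in J$, the point $q_j$ lies in the closure of $F_j$, and $\psi$ contracts $F_j$ to $p_j$ over $\K$. Thus $q_j$ is the reduction of $p_j$ in $\cC'$, that is, $\varphi_J(q_j)=\bar p_j$. This proves the proposition for $D=E_j$.

For $D\in\Pic(X)$, extend $D$ to a Weil divisor $\mathcal D$ on $\cX'$. It is Cartier near $C$. After shrinking $\cU$, the line bundles $\psi^*\mathcal D$ and $g^*D$ are defined on $\cU$ and agree on $\cU_\K$. They agree on $\cU$, because $\cU$ is regular and its special fibre is an integral principal divisor. For the same reason $\mathcal D|_{\cC'}$ corresponds to $D|_\cC$. Hence $(g^*D)|_C\cong\mathcal D|_C\cong\varphi_J^*(D|_C)$.
\end{proof}

\section{On blow-ups of products of projective spaces}\label{sec-products}

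We now work in the setting of Section \ref{ssec-prod}, in any characteristic. The first statement plays the role of Noether's theorem.

\begin{proposition}\label{prop-noether}
Let $p$ be generic. Every pseudo-isomorphism $g:Y_p\dashrightarrow Y_q$ is a composition of moves, followed by an isomorphism induced by an element of $\mathrm{PGL}_{m+1}^a$.
\end{proposition}

Through a general point $x$ of $Y_q$, take a general line $\ell_l$ in the direction of each factor. These lines avoid any given closed subset of codimension two, so we may regard them as curves on $Y_p$. Put $\gamma=\ell_1+\dots+\ell_a$. It is nonnegative on effective divisors.

\begin{lemma}\label{lem-subsheaf}
Every subsheaf $\cG\subset T_{Y_p}$ of rank $e$ satisfies $c_1(\cG)\cdot\gamma\le e+\lfloor e/m\rfloor$.
\end{lemma}

\begin{proof}
We may assume that $\cG$ is saturated, hence a subbundle along the $\ell_l$. Write $T_x=V_1\oplus\dots\oplus V_a$ according to the factors of the target, and let $G\subset T_x$ be the fibre of $\cG$. On $\ell_l$ the tangent bundle is $\cO(2)\oplus\cO(1)^{m-1}\oplus\cO^{(a-1)m}$. The first summand is $T_{\ell_l}$, and the first two together have fibre $V_l$. Intersecting $\cG|_{\ell_l}$ with this filtration gives
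$$\deg\cG|_{\ell_l}\le\dim(G\cap V_l)+\dim(G\cap T_x\ell_l).$$
Since the direction of $\ell_l$ is general, the last term vanishes unless $V_l\subset G$. This happens for at most $\lfloor e/m\rfloor$ indices $l$, and $\sum\dim(G\cap V_l)\le e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-noether}]
On $Y_p$, put $\delta_l=H_l\cdot\gamma$, $\nu_i=E_i\cdot\gamma\ge0$, $\nu=\sum\nu_i$ and $M=\nu/(m+1)$. The equality $-K_{Y_p}\cdot\gamma=a(m+1)$ reads
\begin{equation}\label{eq-K}
\textstyle\sum_l\delta_l=a+(am-1)M .
\end{equation}
We apply Lemma \ref{lem-subsheaf} to two kinds of subsheaves.

The tangent bundle of the last $a-j$ factors, twisted by $-\sum E_i$, is a subsheaf of $T_{Y_p}$. It gives $(m+1)\sum_{l>j}\delta_l-m(a-j)\nu\le(m+1)(a-j)$. By \eqref{eq-K},
\begin{equation}\label{eq-factors}
\delta_1+\dots+\delta_j\ge j+(mj-1)M\qquad(1\le j\le a).
\end{equation}

Next fix $i$. In each factor, the radial vector field centred at $p_i$ defines a map $\cO(H_l)\to T_X$. These fields vanish at $p_i$, so they lift to an inclusion $\bigoplus_l\cO(H_l-\sum_{j\ne i}E_j)\subset T_{Y_p}$. In affine coordinates at $p_i$ their sum is the Euler field, whose lift vanishes along $E_i$. So the first Chern class of the saturation exceeds $\sum H_l-a\sum_{j\ne i}E_j+E_i$ by an effective class. Lemma \ref{lem-subsheaf} and \eqref{eq-K} give
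\begin{equation}\label{eq-points}
(a+1)(\nu_i-M)\le\lfloor a/m\rfloor .
\end{equation}

If $m>a$, then $\nu_i\le M$. If $m=a$, then $\nu_i\le(\nu+1)/(m+1)$, so $\nu_i\le M$ unless $\nu\equiv-1\pmod{m+1}$. In that case we first apply the transposition. It replaces $E_1,\dots,E_{m+1}$ by $D_{01},\dots,D_{a1}$, and so changes $\nu$ into
$$\nu+\sum_l\delta_l-(a+1)(\nu_2+\dots+\nu_{m+1})\equiv-1-\nu\pmod{m+1},$$
where we used \eqref{eq-K}. The other moves preserve $\nu$ modulo $m+1$, by \eqref{eq-cremona}. We may thus assume that $\nu_i\le M$ for all $i$, and that this remains true after any further permutations and Cremona transformations.

Write $D=g^*(H_1+\dots+H_a)=\sum d_lH_l-\sum\mu_iE_i$. This class has no fixed component, so $d_l,\mu_i\ge0$. Using those moves, make $\Delta=\sum d_l$ minimal, with $d_1\ge\dots\ge d_a$ and $\mu_1\ge\dots\ge\mu_r$. By \eqref{eq-cremona}, $\mu_1+\dots+\mu_{m+1}\le m\Delta-d_1$. Since $0\le\nu_i\le M$ and $\sum\nu_i=(m+1)M$, we get
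$$\sum\mu_i\nu_i\le M(\mu_1+\dots+\mu_{m+1})\le M(m\Delta-d_1).$$
Multiplying \eqref{eq-factors} by $d_j-d_{j+1}$, with $d_{a+1}=0$, and summing gives
$$\sum d_l\delta_l\ge\Delta+M(m\Delta-d_1).$$
Hence $a=D\cdot\gamma\ge\Delta$.

Each class $g^*H_l$ has $m+1$ independent sections and no fixed component, so it contributes at least $1$ to $\Delta$. It therefore contributes exactly $1$, and $|g^*H_l|$ is a subsystem of some $|H_{l'}|$ of the same dimension. So $g^*H_l=H_{l'}$, and $g$ descends to an automorphism of $X$. This automorphism maps the set of points $p_i$ onto the set of points $q_i$.
\end{proof}

We next place the points on a nodal curve. Curves of arithmetic genus one are a standard device for linearizing the Cremona action; see \cite{Hir88,PZ11,BDK14}. A composition $w$ of moves induces a birational self-map of $U$ and an automorphism $w^*$ of the lattice $P=\bigoplus\Z H_l\oplus\bigoplus\Z E_i$.

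\begin{proposition}\label{prop-nodal}
If $w$ is the identity on $U$, then $w^*$ acts on $\ker(\deg)$ as $\id$ or as $-\id$.
\end{proposition}

\begin{proof}
For a general $\chi\in\mathrm{Hom}(P,k^*)$, put $t_i=\chi(E_i)$ and $\lambda_l=\chi(H_l)$. Let $p(\chi)$ be the tuple whose $i$-th point has $l$-th component
$$[\,t_i:t_i^2:\dots:t_i^m:t_i^{m+1}-(-1)^m\lambda_l\,].$$
In the $l$-th factor, the determinant of the points indexed by a set $I$ of size $m+1$ is
\begin{equation}\label{eq-det}
[I]_l=\pm\prod_{i<j\text{ in }I}(t_j-t_i)\cdot\Big(\prod_{i\in I}t_i-\lambda_l\Big).
\end{equation}
In particular $p(\chi)\in U$. Put the first $m+1$ points at the coordinate points. By \eqref{eq-det}, for $j>m+1$ the $j$-th point is then represented by the matrix $\big(\chi(E_j)-\chi(D_{li})\big)_{l,i}$, up to a rescaling of coordinates independent of $j$. The Cremona transformation and the transposition permute the matrix entries and the classes $D_{li}$ in the same way. Hence $w(p(\chi))=p(\chi\circ w^*)$ for these moves. This is clear for permutations, so it holds for every composition $w$.

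By hypothesis, the restriction to the family $p(\chi)$ of any regular function on $U$ is then invariant under $\chi\mapsto\chi\circ w^*$. Take a set $I$ of $m-1$ indices and four further indices $i,u,j,v$, and consider the cross-ratio
$$\frac{[I,i,u]_l\,[I,j,v]_l}{[I,i,v]_l\,[I,j,u]_l}.$$
Write $\alpha_{l,I'}=H_l-\sum_{s\in I'}E_s$. By \eqref{eq-det}, the divisor of zeros of the cross-ratio is the sum of the four subtori $\{\chi(\beta)=1\}$, where $\beta$ runs over the primitive classes
$$E_i-E_u,\qquad E_j-E_v,\qquad \alpha_{l,I\cup\{i,u\}},\qquad \alpha_{l,I\cup\{j,v\}}.$$
So $w^*$ permutes these four classes up to sign.

If $a\ge2$ we can vary $l$, and if $a=1$ we can vary $I$, since then $r\ge m+4$. Thus $w^*$ permutes the first two classes up to sign. Since $r\ge5$, we can vary $\{j,v\}$, and we get $w^*(E_i-E_u)=\pm(E_i-E_u)$. Finally fix $I'=I\cup\{i,u\}$ and $\{j,v\}$, and vary the pair $\{i,u\}$ inside $I'$. This gives $w^*\alpha_{l,I'}=\pm\alpha_{l,I'}$.

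All the signs agree, because whenever a sum of two independent eigenvectors is an eigenvector, the three eigenvalues coincide. The classes $E_i-E_u$ and $\alpha_{l,I'}$ span $\ker(\deg)$.
\end{proof}

\section{On maps preserving many exceptional divisors}\label{sec-count}

In this section $X$ is any smooth projective variety of dimension $n\ge2$ in characteristic zero.

\begin{proposition}\label{prop-count}
Let $g\in\Psaut(Y)$ be nontrivial, and let $c$ be the number of indices $i$ such that $g^*E_i$ is not one of $E_1,\dots,E_r$. Then $r\le\dim\Aut(X)+(2n+1)c$.
\end{proposition}

This is the case $|I|=r-c$, $|P|=|Q|=c$ of the next lemma. The second half of its proof adapts \cite[Theorem 3.1]{Sar26}.

\begin{lemma}\label{lem-count}
Let $I,I'\subset\{1,\dots,r\}$ and let $P,Q\subset X$ be finite sets. Let $h\ne\id$ be a birational self-map of $X$ inducing a pseudo-isomorphism from the blow-up at $P\sqcup\{p_i\}_{i\in I}$ to the blow-up at $Q\sqcup\{p_i\}_{i\in I'}$. Assume that it sends $\{E_i\}_{i\in I}$ onto $\{E_i\}_{i\in I'}$. Then
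$$|I|\le\dim\Aut(X)+n(|P|+|Q|).$$
\end{lemma}

\begin{proof}
Let $L$ be the field of definition of the graph of $h$. We bound $\operatorname{trdeg}(L/k_0)$ from both sides.

The map $h$ induces a pseudo-isomorphism $\mathrm{Bl}_PX\dashrightarrow\mathrm{Bl}_QX$. Let $L_0$ be the algebraic closure of $k_0(P,Q)$. Spread $h$ out to a family of distinct pseudo-isomorphisms of dimension $\operatorname{trdeg}(L_0L/L_0)$, all acting in the same way on numerical classes. Two of them differ by a pseudoautomorphism of $\mathrm{Bl}_PX$ that is trivial on numerical classes. Such a map is an automorphism preserving each exceptional divisor, so it comes from $\Aut(X)$. Hence $\operatorname{trdeg}(L/k_0)\le\dim\Aut(X)+n(|P|+|Q|)$.

Let $Z\subsetneq X$ be the closed set, defined over $L$, of points that are fixed by $h$ or at which $h$ is not a local isomorphism. For $i\in I$, either $p_i\in Z$, or $h(p_i)=p_j$ for some $j\ne i$. In the second case join $i$ to $j$ by an edge. The points of a connected component with $s\ge2$ vertices generate an extension of $L$ of transcendence degree at most $n\le ns-s$. An isolated vertex of $I$ contributes at most $n-1$. So $\operatorname{trdeg}(L(p)/L)\le nr-|I|$. Since $p$ is generic, $\operatorname{trdeg}(L/k_0)\ge|I|$.
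\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

The first lemma is a variant of \cite[Lemma 5.1]{Gac25}.

\begin{lemma}\label{lem-sign}
Assume that $Y$ is uniruled, and let $g\in\Psaut(Y)$. Let $\Lambda\subset N^1(Y)_\Q$ be a $g^*$-stable subspace containing $K_Y$ and $E_1$. Let $\deg$ be a $g^*$-invariant linear form on $\Lambda$ with $\deg E_1=1$ and $\deg K_Y\ge0$. If $g^*$ acts on $\ker(\deg)$ as $\id$ or as $-\id$, then it is the identity on $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $g^*$ acts as $-\id$. Since $g^*K_Y=K_Y$, we have $\deg K_Y>0$. Applying $g^*$ to $E_1-K_Y/\deg K_Y$ gives $g^*E_1+E_1=2K_Y/\deg K_Y$. This is impossible, as $K_Y$ is not pseudoeffective.

So $g^*$ fixes $\ker(\deg)$, which contains $L=g^*E_1-E_1$. Then $E_1+eL=(g^e)^*E_1$ is effective for all $e\in\Z$. Both $L$ and $-L$ are pseudoeffective, so $L=0$.
\end{proof}

\begin{lemma}\label{lem-aut}
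In the setting of Section \ref{ssec-dp}, an automorphism $\tau$ of $X$ fixing $p_1,\dots,p_d$ is trivial.
\end{lemma}

\begin{proof}
We go through the classification of del Pezzo manifolds; see \cite{Fuj90} or \cite[Theorem 1.2]{KP22}.

If $d\le4$, then $X$ is a smooth well formed weighted complete intersection, other than a projective space or a quadric. By \cite[Theorem 1.3]{PS19}, $\Aut(X)$ is finite. Its nontrivial elements are defined over $k_0$ and fix no generic point.

If $d=5$, then $X\subset\P^{n+3}$ is a transverse linear section of $\mathrm{Gr}(2,V)$ with $\dim V=5$. The space of quadrics containing $X$ is identified with $V$, through the Pl\"ucker quadrics $\omega\mapsto v\wedge\omega\wedge\omega$. Each $x\in X$ is recovered as the plane of those quadrics that are singular at $x$. Now $\tau$ preserves the span $\P^4$ of $p_1,\dots,p_5$ and the genus one curve $C_J=X\cap\P^4$ of Section \ref{sec-curve}. It fixes $p_1$ and $p_2$, whose difference is not torsion because it specializes to $\bar p_1-\bar p_2$. So $\tau$ is trivial on $C_J$, and hence on $\P^4$. The equations of $\P^4$ form a regular sequence in $\cR(X,H)$, so restriction to $\P^4$ is injective on the quadrics containing $X$. Thus $\tau$ acts on $V$ by a scalar, and $\tau=\id$.

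If $d=6$, then $X$ is $(\P^1)^3$, $\P^2\times\P^2$ or the flag variety in $\P^2\times\P^2$. The automorphism $\tau$ permutes the projections $\pi_i$ to the factors. If $\pi_j\circ\tau=h\circ\pi_i$, then the projective transformation $h$ is determined by $p_1,\dots,p_4$. The relation $h(\pi_i(p_5))=\pi_j(p_5)$ at the generic point $p_5$ forces $i=j$, and then $h=\id$.

If $d\ge7$, then $X$ is $\P^3$ or its blow-up at a point. Then $\tau$ comes from a projective transformation of $\P^3$ fixing at least seven generic points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, case (1)]
Let $g\in\Psaut(Y)$. Put $N=\Pic(X)_\Q\cap\ker(\deg)$. It is negative definite by the Hodge index theorem on $S_0$, and its orthogonal complement is the span $\Lambda$ of $H,E_1,\dots,E_r$.

Fix $J$ as in Proposition \ref{prop-curve}, and let $\theta$ be the automorphism $\varphi_J^*$ of $\Pic^0(C)=C$. Let $D$ be a class of degree zero in $\Pic(X)\oplus\bigoplus_J\Z E_j$. Denote by $a_i$ and $b_i$ the coefficients of $E_i$ in $D$ and in $g^*D$. Proposition \ref{prop-curve} and Lemma \ref{lem-indep} give
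$$b_i=a_i\theta\quad\text{in }\mathrm{End}(C).$$

Taking $D\in N$, we find $g^*N=N$. By Proposition \ref{prop-form}, $g^*\Lambda=\Lambda$. Taking $D=H-dE_j$ with $j\in J$, we find that $\theta$ is rational, so $\theta=\pm1$. Moreover $g^*D-\theta D$ lies in $\Lambda\cap N=0$. So each class $H-dE_j$ is an eigenvector of $g^*$ with eigenvalue $\pm1$. These eigenvalues agree, since $(H-dE_i,H-dE_j)=d\ne0$ for $i\ne j$. The classes $H-dE_j$ span $\Lambda\cap\ker(\deg)$, and $\deg K_Y\ge0$.

By Lemma \ref{lem-sign}, $g^*$ fixes $H$ and every $E_i$. So $g$ descends to an automorphism of $X$ fixing every $p_i$, which is trivial by Lemma \ref{lem-aut}.

Now let $r=d-1$. Then $A\cdot C=1$, so $A$ is nef on $Y_0$, hence on $Y$, and $A^n=1$. By Kawamata--Viehweg vanishing, $s_1,\dots,s_{n-1}$ form a regular sequence in $\cR(Y_0,A)$. The quotient is the section ring of a line bundle of degree one on $C$, and all sections lift to $\cY$. So, as in \cite[Theorem 1.2]{KP22}, the anticanonical model of $Y$ is a sextic $z^2=f(x_1,\dots,x_n,y)$ in $\P(1^n,2,3)$. As $Y$ is a crepant resolution of this model, its prime divisors are exactly the divisorial valuations of discrepancy zero. The Bertini involution $z\mapsto-z$ permutes them, so it is a nontrivial pseudoautomorphism of $Y$.
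\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, case (2)]
Let $g\in\Psaut(Y)$. By Proposition \ref{prop-noether}, $g$ is a composition $w$ of moves followed by an element of $\mathrm{PGL}_{m+1}^a$. Thus $w$ fixes a generic point of $U$, and is the identity on $U$. By Proposition \ref{prop-nodal} and Lemma \ref{lem-sign}, $g^*=w^*$ is trivial. So $g$ comes from an element of $\mathrm{PGL}_{m+1}^a$ fixing $r\ge m+2$ generic points, and $g=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, case (3)]
Suppose that $g\in\Psaut(Y)$ is nontrivial, and write $\rho=\rho(X)$. The prime divisors $F_i=g^*E_i$ are rational varieties, and their classes are independent in $N^1(Y)$. Those that come from a divisor of $X$ defined over $k_0$ avoid the points $p_j$, so there are at most $\rho$ of them. By Proposition \ref{prop-count}, more than $\rho$ of the $F_i$ are not $\varepsilon$-exceptional. Hence some $F_i$ maps to a hypersurface $F\subset X$ that lies in no proper closed subset defined over $k_0$.

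Let $\pi:X\dashrightarrow B$ be the maximal rationally connected fibration \cite[IV.5]{Kol96}, defined over $k_0$. Its base is not uniruled \cite{GHS03}. The image of $F$ is unirational and contains a generic point of $B$, so it is a point. Therefore $\dim B\le1$.

\emph{Suppose that $B$ is a point}, so that $X$ is rationally connected. By Proposition \ref{prop-count} with $c=0$, the map $g$ is determined by its action on $\Pic(Y)$. All classes in $\Pic(Y)$ are defined over $k_0(p)$, so $g$ is invariant under $\Aut(k/k_0(p))$ and is defined over $k_0(p)$. Restricting $g^{-1}$ to $E_i$ gives a rational map
$$X^r\times\P^{n-1}\dashrightarrow X$$
over $k_0$ that sends $\{p\}\times\P^{n-1}$ onto $F$. Since $F$ is not defined over $k_0$, two general points of $X^r$ give two distinct hypersurfaces. Joining these points by a rational curve, we obtain a dominant map $\P^1\times\P^{n-1}\dashrightarrow X$. So $X$ is unirational, a contradiction.

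\emph{Suppose that $B$ is a curve.} It has positive genus, $\pi$ is a morphism, $\rho\ge2$, and $g$ descends to an automorphism $\beta$ of $B$. Put $b_j=\pi(p_j)$. The fibre of $Y\to B$ over $b_j$ has two components, $E_j$ and $\Phi_j$.

Apart from at most $\rho$ indices, $F_i$ is a component of the fibre over a generic point of $B$. It is not a whole fibre since, like $E_i$, it is not numerically equivalent to any other effective divisor. So for at least $r-\rho>8$ indices $i$, there is $j$ with $\beta(b_j)=b_i$. If $\beta\ne\id$, these relations lower the transcendence degree of $(b_1,\dots,b_r)$ over the field of definition of $\beta$ by at least half their number. This is impossible, since $\dim\Aut(B)\le1$. Hence $\beta=\id$, and $g$ preserves each pair $\{E_j,\Phi_j\}$. As $g$ moves some $E_j$, we may assume that it exchanges $E_1$ and $\Phi_1$.

Let $L$ be the algebraic closure of $k_0(p_2,\dots,p_r)$. Choose a conjugate $(p_1',g')$ of $(p_1,g)$ over $L$ that is algebraically independent from it. Then $g'$ acts on the pairs $\{E_j,\Phi_j\}$, $j\ge2$, as $g$ does. By independence, $g^{-1}$ is a local isomorphism at $p_1'$, and $g'^{-1}$ is a local isomorphism at $p_1$. Put $x=g^{-1}(p_1')$ and $y=g'^{-1}(p_1)$. The map $h=g'^{-1}\circ g$ is a pseudo-isomorphism
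$$\mathrm{Bl}_{p_1,x,p_2,\dots,p_r}X\dashrightarrow\mathrm{Bl}_{p_1',y,p_2,\dots,p_r}X$$
that preserves $E_2,\dots,E_r$. It is not the identity of $X$, because it contracts $\Phi_1$ to $y$. Lemma \ref{lem-count} gives $r-1\le\dim\Aut(X)+4n$. This contradicts $r>\dim\Aut(X)+2(2n+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-coble}]
The Weyl group acts faithfully on $\Pic(Y)$, and it is generated by the permutations of the points, the permutations of the factors and the standard Cremona transformation \cite{Muk04}. An element that is trivial on $U$ is realized by a pseudoautomorphism of $Y_p$ for generic $p$. By Theorem \ref{thm-main}, it acts trivially on $\Pic(Y)$.
\end{proof}

\end{document}
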